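\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\EEE}{\mathscr{E}}
\newcommand{\KKK}{\mathscr{K}}
\newcommand{\UUU}{\mathscr{U}}
\newcommand{\WWW}{\mathscr{W}}
\newcommand{\kb}{\bar k}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\renewcommand\labelenumi{{\rm (\alph{enumi})}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
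\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{mdefinition}[subsection]{}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}

\title[Fano--Mukai fourfolds of genus $8$]{The Hasse principle\\ for Fano--Mukai fourfolds of genus $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Fano--Mukai fourfold $V_{14}$ of genus $8$ over a field of characteristic zero is known to be rational once it has a rational point. We prove that over a number field every such fourfold satisfies the Hasse principle and weak approximation, as a conjecture of Colliot-Th\'el\`ene predicts. Thus its rationality is decided at the ramified places of one Brauer class. It follows also that the Hasse principle holds for nonsingular systems of four quaternionic hermitian forms in three or more variables.
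\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective geometrically integral variety over a number field $k$. One says that $X$ \emph{satisfies the Hasse principle and weak approximation} if $X(k)$ is dense in $X(\mathbf A_k)=\prod_vX(k_v)$. In particular, $X$ then has a rational point whenever it has a point over each completion. According to a conjecture of Colliot-Th\'el\`ene \cite{CT03}, for rationally connected $X$ the closure of $X(k)$ is the Brauer--Manin set $X(\mathbf A_k)^{\Br}$. If $X$ is geometrically rational of Picard number one, this set is all of $X(\mathbf A_k)$.

The varieties of Picard number one for which the conjecture is established include:
\begin{itemize}
\item Severi--Brauer varieties, quadrics, and other forms of flag varieties;
\item smooth intersections of two quadrics in $\PP^n$, $n\ge7$ (\cite{CSS}, \cite{HB});
\item complete intersections whose dimension is large compared with their degree.
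\end{itemize}

The varieties studied here are linear sections of twisted Grassmannians. A smooth projective variety $V$ of dimension $n\ge3$ over a field $k$ of characteristic zero is a \emph{Fano--Mukai variety of genus $8$} if
\[
\Pic(V_{\kb})=\ZZ\cdot H,\qquad -K_V=(n-2)H,\qquad H^n=14,
\]
with $H$ ample. By Mukai's theorem (\cite{Muk}, see also \cite{BKM}), $V_{\kb}$ is a transversal linear section of $\Gr(2,6)\subset\PP^{14}$. Kuznetsov and Prokhorov \cite{KP} proved that for $n\ge4$ the variety $V$ is $k$-rational if and only if $V(k)\neq\varnothing$. This gives weak approximation in the presence of a point. What is left of the conjecture is the following question.

\smallskip
\noindent\emph{Does a Fano--Mukai fourfold of genus $8$ with points everywhere locally have a rational point?}
\smallskip

\noindent To our knowledge this was open. The answer is affirmative, without any assumption of generality.

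\begin{theorem}\label{thm:main}
Every Fano--Mukai variety of genus $8$ and dimension at least $4$ over a number field satisfies the Hasse principle and weak approximation.
\end{theorem}

In Section~\ref{sec:forms} we attach to a fourfold $V$ of genus $8$ a $2$-torsion class $\alpha(V)\in\Br(k)$.

\begin{corollary}\label{cor:rat}
A Fano--Mukai fourfold $V$ of genus $8$ over a number field $k$ is $k$-rational if and only if $V(k_v)\ne\varnothing$ for the finitely many places $v$ where $\alpha(V)$ is nontrivial.
\end{corollary}

Here is a more concrete form of the result. Let $D$ be a quaternion algebra over $k$ with its canonical involution. The free direct summands of rank one of the right module $D^m$ are parameterized by a form $\PP^{m-1}(D)$ of $\Gr(2,2m)$. Over a splitting field of $D$, a hermitian form $h$ on $D^m$ becomes a skew form in $2m$ variables, and $h(x,x)=0$ is the equation of the corresponding hyperplane section.

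\begin{theorem}\label{thm:herm}
Let $k$ be a number field, and let $h_1,\dots,h_r$ be hermitian forms on $D^m$, where $r\le4$ and $m\ge3$. If the subscheme of $\PP^{m-1}(D)$ which they define is smooth of codimension $r$, then it satisfies the Hasse principle and weak approximation.
\end{theorem}

For $r=4$ and $m=3$ this concerns four quadratic forms in $12$ variables. By comparison, the circle method treats smooth intersections of four quadrics over $\mathbb Q$ in $36$ variables \cite{RM}.

The proofs are completed in Section~\ref{sec:proofs}. The lines in a fourfold $V=V_{14}$ are governed by a Pfaffian cubic surface $S$, see Section~\ref{sec:lines}. In Section~\ref{sec:forms} we descend $S$ to $k$. It has rational points by the recent proof of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces, due to Alexeev and Schreieder \cite{AS}. One point of $S$ gives a scroll in $V$ and a link from $V$ to a conic bundle over a quadric threefold $Q$. Over a conic in $Q$ this bundle has six degenerate fibers, one more than the classical theorem on conic bundle surfaces allows. The main observation, in Section~\ref{sec:link}, is that a second point of $S$ provides two conjugate degenerate fibers which are split. For conics through the two corresponding points of $Q$ the number six drops to four. The fibration method, recalled in Section~\ref{sec:BM}, then applies, see Section~\ref{sec:general}. The argument breaks down for a special family of fourfolds acted upon by a torus. In Section~\ref{sec:torus} we treat these by means of the quotient, a determinantal cubic threefold.

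Links centered in a rational scroll were used for fourfolds of genus $10$ in \cite[\S3]{PZ}. Pairs of conjugate lines were exploited for intersections of two quadrics in \cite{CSS}.

\section{Lines in $V_{14}$ and the Pfaffian cubic surface}\label{sec:lines}

In this section the ground field is algebraically closed of characteristic zero. The geometry is classical, cf.\ \cite{Bea}, \cite{BCV}; we prove what we need.

\begin{notation}\label{not:basic}
Let $E$ be a vector space of dimension $6$ and $\Omega\subset\wedge^2E^\vee$ a subspace of dimension $4$ such that the intersection
\[
V=\Gr(2,E)\cap\PP(\Omega^\perp)\subset\PP(\wedge^2E)
\]
is transversal. A subspace of $E$ is \emph{isotropic} if all forms in $\Omega$ vanish on it. So the points of $V$ are the isotropic $2$-spaces $U\subset E$. For $0\ne e\in E$ put
\[
e^\perp=\{u\in E\mid \omega(e,u)=0\ \text{ for all }\omega\in\Omega\}.
\]
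Let $S\subset\PP(\Omega)=\PP^3$ be the zero scheme of the Pfaffian, and let $K_s\subset E$ be the kernel of a form $s\in S$. We denote by $S^\circ$ the complement of the union of the lines in $S$.
\end{notation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Every nonzero form in $\Omega$ has rank at least $4$. The surface $S$ is a smooth cubic, and $K_s\notin V$ for all $s\in S$.
\item One has $2\le\dim e^\perp\le4$, and $\dim e^\perp=2$ for general $e$. If $e\in K_s$ with $s\in S^\circ$, then $\dim e^\perp=3$, and $e\notin K_{s'}$ for $s'\ne s$.
\item The forms vanishing on a given $4$-space $W\subset E$ constitute a linear subspace of $\PP(\Omega)$ contained in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The hyperplane $\omega=0$ is tangent to $\Gr(2,E)$ at $U$ exactly when $U\subset\ker\omega$. By transversality this cannot happen with $U\in V$ and $0\neq\omega\in\Omega$. If $\omega$ had rank $2$, the fourfold $\Gr(2,\ker\omega)$ would meet the three remaining hyperplanes and yield such a $U$. Hence $\dim K_s=2$ and $K_s\notin V$. Up to a nonzero scalar, the differential of the Pfaffian at $s$ is $\omega\mapsto\omega|_{K_s}$. It does not vanish on $\Omega$, so $S$ is a smooth surface.

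(b) Let $j$ be the dimension of the kernel of $\Omega\to E^\vee$, $\omega\mapsto\omega(e,\cdot)$. Then $\dim e^\perp=2+j$, and the projectivized kernel is a $\PP^{j-1}$ inside $S$. Thus $j\le2$, and $j=1$ if this space meets $S^\circ$. The lines $\PP(K_s)$ sweep out at most a threefold in $\PP(E)$, so $j=0$ for general $e$.

(c) A nondegenerate skew form on $E$ cannot vanish on a $4$-space.
\end{proof}

\begin{mdefinition}\label{def:lines}
A line in $\Gr(2,E)$ has the form $\{U\mid e\in U\subset E_3\}$ with $\dim E_3=3$. We call $[e]\in\PP(E)$ its \emph{vertex}. A plane in $\Gr(2,E)$ is either $\Gr(2,E_3)$, or $\{U\mid e\in U\subset E_4\}$ with $\dim E_4=4$. In a plane of the second kind all lines have the same vertex. For $s\in S^\circ$ and $0\neq e\in K_s$ we obtain a line
\[
l_e=\{U\mid e\in U\subset e^\perp\}\subset V.
\]
\end{mdefinition}

\begin{lemma}\label{lem:isotropic}
There are at most two isotropic $3$-spaces in $E$. If there are two, they are complementary.
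\end{lemma}

\begin{proof}
Let $E_+\ne E_-$ be such spaces. If $E_+\cap E_-=\langle e\rangle$ is a line, then $\dim e^\perp\ge5$, contrary to Lemma~\ref{lem:basic}(b). If $U=E_+\cap E_-$ has dimension $2$, the restrictions of the forms of $\Omega$ to $W=E_++E_-$ lie in the one-dimensional space $\wedge^2(W/U)^\vee$. By Lemma~\ref{lem:basic}(c), $S$ then contains a plane, which is impossible. So $E=E_+\oplus E_-$.

A third isotropic $3$-space would be the graph of an isomorphism $\varphi\colon E_+\to E_-$, and the bilinear forms $\omega(e,\varphi e')$ on $E_+$ would be symmetric. This embeds $\PP(\Omega)$ in the $\PP^5$ of symmetric $3\times3$ matrices, where it meets the Veronese surface. We get a skew form of rank $2$ in $\Omega$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:c2}
Let $\KKK$ be the rank two bundle on $S$ with fibers $K_s$. Then $\deg c_2(\End\KKK)=8$.
\end{lemma}

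\begin{proof}
Let $h$ be the hyperplane class of $S$. The Pl\"ucker coordinates of $K_s$ are the $4\times4$ Pfaffians of $s$. These are quadrics without a common zero, so $c_1(\KKK^\vee)=2h$. The exact sequence
\[
0\to E\otimes\OOO_{\PP^3}(-1)\to E^\vee\otimes\OOO_{\PP^3}\to\KKK^\vee\to0
\]
gives $\chi(\KKK^\vee)=6$. By Riemann--Roch, $6=2+\frac12(2h\cdot3h)-c_2(\KKK)$. Hence $c_2(\KKK)=5$ and $c_2(\End\KKK)=4\cdot5-(2h)^2=8$.
\end{proof}

\section{Forms of $V_{14}$}\label{sec:forms}

In this section and the next, $V$ is a Fano--Mukai fourfold of genus $8$ over an arbitrary field $k$ of characteristic zero. We use Notation~\ref{not:basic} for $V_{\kb}$. A structure of Severi--Brauer variety over $k$ on $\PP(E)$ induces $k$-structures on the Grassmannians of $E$, on $\PP(\wedge^2E)$, and on its dual.

\begin{proposition}\label{prop:descent}
There is such a structure on $\PP(E)$ for which $\PP(\wedge^2E)$ becomes $\PP^{14}_k$ and the embedding $V_{\kb}\hookrightarrow\Gr(2,E)$ is defined over $k$.
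\end{proposition}

\begin{proof}
The obstruction in $\Br(k)$ to descending $H$ is killed by $2$, because $2H=-K_V$, and by $h^0(H)=11$. So $V\subset\PP^{10}_k$. Let $I$ be the $k$-vector space of quadratic forms vanishing on $V$. The Grassmannian is arithmetically Cohen--Macaulay. Therefore, restricting the Pl\"ucker quadrics
\[
q_\xi(\eta)=\xi\wedge\eta\wedge\eta,\qquad \xi\in\wedge^2E,
\]
gives an isomorphism $\wedge^2E\cong I_{\kb}$.

Let $U\in V(\kb)$, with Pl\"ucker vector $u$. The linear form $\eta\mapsto\xi\wedge u\wedge\eta$ vanishes on the affine tangent space $U\wedge E$ of the Grassmannian, and $\Omega^\perp+U\wedge E=\wedge^2E$ by transversality. So $q_\xi|_{\Omega^\perp}$ is singular at $U$ if and only if $\xi\wedge u=0$, that is, $\xi\in U\wedge E$. This describes the subspace $U\wedge E\subset I_{\kb}$ intrinsically. In particular, the assignment $U\mapsto U\wedge E$ is Galois equivariant.

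\begin{claim*}
Up to a scalar, $\xi\wedge\xi\wedge\xi$ is the only cubic form on $I_{\kb}$ vanishing on $U\wedge E$ for all $U\in V(\kb)$.
\end{claim*}

The Pfaffian cubic does vanish on these spaces. Let $c$ be another such cubic. By Lemma~\ref{lem:basic}(b), every $e\in E$ lies in some $U\in V(\kb)$. Hence $c$ vanishes on all decomposable bivectors. For a general $4$-space $W$, the quadric $\Gr(2,W)$ meets $V$ in two distinct points $U_1,U_2$, by Kleiman's transversality theorem. Then $c|_{\wedge^2W}$ vanishes on an irreducible quadric and on two distinct hyperplanes $U_i\wedge W$, so it is zero. The union of these spaces $\wedge^2W$ is dense in the Pfaffian hypersurface. This proves the claim.

Consequently the Pfaffian hypersurface in $\PP(I)$ is defined over $k$, and so is its singular locus $\Gr(2,E)$. The embedding of $V$ sends $U$ to the unique point of $\Gr(2,E)$ with affine tangent space $U\wedge E$, so it is Galois equivariant. Finally, since $\Aut\Gr(2,E)=\PGL(E)$, the $k$-structure on $\Gr(2,E)$ comes from one on $\PP(E)$.
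\end{proof}

We fix this structure and let $\alpha=\alpha(V)\in\Br(k)$ be the class of $\PP(E)$. The linear span of $V$ is defined over $k$. So $\PP(\Omega)\cong\PP^3_k$, and both $S$ and the map $s\mapsto K_s$ are defined over $k$.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item One has $2\alpha=0$. If $E$ has a Galois invariant subspace of odd dimension, then $\alpha=0$.
\item If $\alpha=0$, then $V\times\PP^1$ is $k$-rational.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The class of $\PP(\wedge^2E)$ is $2\alpha$. An invariant subspace of dimension $d$ is a Severi--Brauer variety of class $\alpha$ and dimension $d-1$, whence $d\alpha=0$.

(b) Now $E$ and the tautological bundle $\UUU$ are defined over $k$. The map $\PP_V(\UUU)\to\PP(E)=\PP^5_k$ is birational by Lemma~\ref{lem:basic}(b).
\end{proof}

We use the following theorem, which completes work of Coray \cite{Cor} and Voisin \cite{Voi}.

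\begin{theorem}[Alexeev--Schreieder \cite{AS}]\label{thm:CSD}
A smooth cubic surface over $k$ with a zero-cycle of degree one has a $k$-point.
\end{theorem}

Cubics with an untwisted Pfaffian equation are already considered in \cite{AS}. The twist does no harm.

\begin{corollary}\label{cor:dense}
The set $S(k)$ is Zariski dense in $S$.
\end{corollary}

\begin{proof}
The bundle $\End\UUU$ on $\Gr(2,E)$ is $\PGL(E)$-equivariant. Hence it descends to $k$, as does its pullback $\End\KKK$. By Lemma~\ref{lem:c2}, $S$ carries a zero-cycle of degree $8$, and it also carries one of degree $3$. So $S(k)\ne\varnothing$ by Theorem~\ref{thm:CSD}. A smooth cubic surface with a $k$-point is $k$-unirational \cite{Kol}.
\end{proof}

\section{Linking $V_{14}$ to a quadric threefold}\label{sec:link}

\begin{notation}\label{not:link}
Fix $s_0=[\omega_0]\in S^\circ(k)$ and write $K_0=K_{s_0}$. Put
\begin{align*}
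F&=\{U\in V\mid U\cap K_0\ne0\},\\
Q&=\{W\in\Gr(4,E)\mid K_0\subset W,\ \omega_0|_W=0\},\\
\widetilde V&=\{(U,W)\in V\times Q\mid U\subset W\}.
\end{align*}
These are defined over $k$. The variety $Q$ is the Lagrangian Grassmannian of $(E/K_0,\omega_0)$. The space $\PP(\wedge^2(E/K_0))$ is the target of a linear projection of $\PP^{14}_k$. Hence $Q$ is a smooth quadric in $\PP^4_k$.
\end{notation}

\begin{proposition}\label{prop:link}
The two projections
\[
\xymatrix@R=14pt{&\widetilde V\ar[dl]_{\sigma}\ar[dr]^{\pi}&\\ V\ar@{-->}[rr]&&Q}
\]
have the following properties.
\begin{enumerate}
\item $F$ is a smooth surface, and $\sigma$ is its blowup.
\item There is a rank three bundle $\EEE$ on $Q$ such that $\widetilde V\subset\PP(\EEE)$ is given by a quadratic form on $\EEE$ with values in $\OOO_Q(-1)$. Its discriminant is a nonzero section of $\OOO_Q(3)$. The map $\sigma$ identifies each fiber of $\pi$ with a conic or a plane in $V$.
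\end{enumerate}
\end{proposition}

\begin{proof}
(a) We work over $\kb$. Give $F$ the structure of the degeneracy scheme of $\UUU\to(E/K_0)\otimes\OOO_V$. Since $K_0\notin V$, the rank drops by exactly one along $F$. So $F$ is the scheme of pairs $([e],U)$ with $e\in K_0$ and $e\in U\subset e^\perp$. By Lemma~\ref{lem:basic}(b) this is a $\PP^1$-bundle over $\PP(K_0)$.

Near a point of $F$ choose a frame $u_1,u_2$ of $\UUU$ such that the image $\bar u_1$ in $E/K_0$ does not vanish. The Lagrangian planes containing $\bar u_1$ correspond to the lines in the rank two bundle $\bar u_1^{\perp_{\omega_0}}/\langle\bar u_1\rangle$. The vector $\bar u_2$ gives a section of this bundle with zero scheme $F$, and $\widetilde V$ consists of the lines containing this section. This is the blowup of $F$.

(b) Let $W\in Q$. By Lemma~\ref{lem:basic}(c) and since $s_0\in S^\circ$, the only forms in $\Omega$ vanishing on $W$ are the multiples of $\omega_0$. Thus, if $\WWW$ is the tautological bundle of rank four, then
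\[
\EEE=\ker\bigl(\wedge^2\WWW\longrightarrow(\Omega/\langle\omega_0\rangle)^\vee\otimes\OOO_Q\bigr)
\]
has rank three, and $\det\EEE=\OOO_Q(-3)$. It is defined over $k$, being a Galois invariant family of planes in $\PP^{14}_k$. The fiber $\pi^{-1}(W)$ is $\Gr(2,W)\cap\PP(\EEE_W)$. It is cut out by the form $\eta\mapsto\eta\wedge\eta$ with values in $\det\WWW=\OOO_Q(-1)$. The discriminant is a section of $(\det\EEE)^{-2}\otimes\OOO_Q(-3)=\OOO_Q(3)$. It is nonzero by generic smoothness, because $\widetilde V$ is smooth by (a).
\end{proof}

Let $\Delta\subset Q$ be the zero set of the discriminant, with its reduced structure.

\begin{proposition}\label{prop:pair}
Assume that $\alpha\neq0$ and that $E$ has no isotropic $3$-space. Then there are a quadratic extension $L/k$ and distinct conjugate points $z,z'\in\Delta(L)$ such that
\begin{enumerate}
\item $\pi^{-1}(z)$ contains a line defined over $L$;
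\item $\Delta$ is smooth at $z$ and $z'$;
\item the line $\langle z,z'\rangle\subset\PP^4$ is not contained in $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
By our assumption and \ref{def:lines}, the lines contained in one fiber of $\pi$ have only finitely many vertices. Since $\dim\Sing(\Delta)\le1$, the vertices of the lines in the fibers over $\Sing(\Delta)$ form a constructible set $N\subset\PP(E)$ of dimension at most $1$. Consider the following conditions on $s\in S^\circ\setminus\{s_0\}$:
\begin{itemize}
\item[(i)] $\PP(K_s)\cap N=\varnothing$;
\item[(ii)] $\omega(K_0,K_s)\ne0$ for some $\omega\in\Omega$.
\end{itemize}
By Lemma~\ref{lem:basic}(b), condition (i) fails on a set of dimension at most $1$. Condition (ii) defines an open subset of $S$, which contains $s_0$ because $K_0\notin V$. By Corollary~\ref{cor:dense} we can choose a $k$-point $s_1=[\omega_1]\in S^\circ\setminus\{s_0\}$ satisfying both. Write $K_1=K_{s_1}$.

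For $e\in K_1$ the formula $(u,\omega)\mapsto\omega(e,u)$ defines a pairing of two-dimensional spaces
\[
K_0\times\bigl(\Omega/\langle\omega_0,\omega_1\rangle\bigr)\longrightarrow\kb .
\]
Its determinant is a quadratic form in $e$, and it vanishes exactly when $e^\perp\cap K_0\ne0$. The zero set of this determinant in $\PP(K_1)$ is therefore Galois invariant. It consists of one point, two points, or all of $\PP(K_1)$. By Lemma~\ref{lem:split}(a) the Severi--Brauer curve $\PP(K_1)$ has no $k$-point. So the zero set contains two distinct points $[e],[e']$ conjugate over a quadratic extension $L$.

If $K_0\subset e^\perp$, then by conjugation $K_0\subset e'^\perp$, contrary to (ii). Hence $e^\perp\cap K_0$ is a line, and
\[
W=K_0+e^\perp
\]
has dimension $4$. By Lemma~\ref{lem:basic}(b) we have $e\notin K_0$. So $W/K_0$ is spanned by $e$ and one more vector of $e^\perp$, and $\omega_0|_W=0$. Thus $W$ is a point $z\in Q(L)$. Let $z'$ be the conjugate point $W'=K_0+e'^\perp$. The fiber over $z$ contains $l_e$. This shows that $z\in\Delta$ and proves (a), while (b) follows from (i).

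If $z=z'$, the lines $l_e$ and $l_{e'}$ lie in the plane $\PP(\EEE_z)$. Their common point is a $2$-space containing $e$ and $e'$. Then $K_1\in V$, which is impossible. Finally, if $\langle z,z'\rangle\subset Q$, then $W\cap W'$ is a Galois invariant $3$-space. This contradicts Lemma~\ref{lem:split}(a).
\end{proof}

\begin{corollary}\label{cor:four}
In the setting of Proposition~\ref{prop:pair}, let $C\subset Q$ be a smooth conic over $k$ through $z$ and $z'$, with $C\not\subset\Delta$. Then the Brauer class of the fiber of $\pi$ over the generic point of $C$ is ramified in at most four geometric points of $C$.
\end{corollary}

\begin{proof}
The discriminant has six zeros on $C$, counted with multiplicity, and the class is unramified elsewhere. If the quadratic form on $\EEE_z$ has rank at most $1$, then $z$ and $z'$ are multiple zeros. So there are at most four distinct zeros.

Otherwise $\pi^{-1}(z)$ consists of two distinct lines. One of them is defined over $L$, so the fiber has a smooth $L$-point. By Hensel's lemma the generic fiber has a point over the completion of $k(C)$ at the closed point $\{z,z'\}$. Hence the class is unramified at $z$ and $z'$, and at most four zeros remain.
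\end{proof}

\section{The Brauer--Manin obstruction in families}\label{sec:BM}

From now on $k$ is a number field.

\begin{mdefinition}
We call a geometrically integral $k$-variety \emph{good} if it has a smooth projective model $X$ which is geometrically rationally connected and such that $X(k)$ is dense in $X(\mathbf A_k)^{\Br}$. This does not depend on the model, and $Y$ is good if and only if $Y\times\PP^1$ is; see \cite[\S13.3]{CTS}. Rational connectedness of the total spaces below follows from \cite{GHS}.
\end{mdefinition}

We need two known results. The first combines \cite{CSS}, \cite{CT90} and \cite{SS}; see the introduction of \cite{BMS} for a summary.

\begin{theorem}\label{thm:conic}
A smooth conic bundle surface over $\PP^1_k$ with at most five singular geometric fibers is good.
\end{theorem}

Recall that a smooth conic over $k(\PP^1)$ has a model of this kind whose singular fibers lie exactly over the ramification points of its Brauer class \cite[\S11.3]{CTS}.

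A fiber is \emph{split} if it contains a nonempty geometrically integral open subscheme. The next theorem extends that of Harari \cite{Har}.

\begin{theorem}[Harpaz--Wei--Wittenberg \cite{HWW}]\label{thm:HWW}
Let $X$ be a smooth projective irreducible $k$-variety and $X\to\PP^1_k$ a dominant morphism with rationally connected geometric generic fiber. Suppose that the closed points with non-split fiber have total degree at most $2$, and that the fibers over all but finitely many $k$-points are good. Then $X$ is good.
\end{theorem}

\begin{lemma}\label{lem:fibration}
Let $B\subset\PP^m_k$ be a dense open subset such that the divisorial part of $\PP^m\setminus B$ has degree at most $2$. Let $f\colon Z\to B$ be smooth and surjective, with geometrically irreducible fibers. Suppose that over a dense open subset $B'\subset B$ the geometric fibers have rationally connected projective models and the fibers over $k$-points are good. Then $Z$ is good.
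\end{lemma}

\begin{proof}
For $m=1$, compactify $f$ and apply Theorem~\ref{thm:HWW}; the fibers over $B$ are split. For $m>1$, choose $o\in B'(k)$ and compose $f$ with the projection from $o$. The resulting morphism $f^{-1}(B\setminus\{o\})\to\PP^{m-1}$ is smooth and surjective, with geometrically irreducible fibers. These fibers are birational to $f^{-1}(\ell\cap B)$, where $\ell$ is a line through $o$. A general such line has at most two geometric points outside $B$. So the general fibers over $k$-points are good by the case $m=1$, and we conclude by induction.
\end{proof}

\begin{corollary}\label{cor:pencil}
Let $X\subset\PP^N_k$ be smooth and geometrically integral, of dimension at least $2$, with $\Pic(X_{\kb})=\ZZ\cdot\OOO_X(1)$. If all but finitely many $k$-members of some pencil of hyperplane sections are good, and its general geometric member has a rationally connected model, then $X$ is good.
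\end{corollary}

\begin{proof}
Every hyperplane section is geometrically integral. Apply Lemma~\ref{lem:fibration} to the open set on which the map $X\dashrightarrow\PP^1$ is defined and smooth.
\end{proof}

\begin{lemma}\label{lem:smoothconic}
Let $Y$ be a good smooth projective variety and $g\colon X\to Y$ a conic bundle with all fibers smooth. Then $X$ is good.
\end{lemma}

\begin{proof}
Take $(x_v)\in X(\mathbf A_k)^{\Br}$ and a finite set of places $\Sigma$. Enlarge $\Sigma$ so that it contains the infinite places and $g$ extends to a smooth conic bundle of projective schemes over the $\Sigma$-integers. Choose $y\in Y(k)$ close to $g(x_v)$ for $v\in\Sigma$. By the implicit function theorem the conic $X_y$ has points close to $x_v$ for $v\in\Sigma$. At the other places it has good reduction, hence a local point. Thus $X_y\cong\PP^1_k$, and weak approximation on $X_y$ finishes the proof.
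\end{proof}

\section{Fourfolds without isotropic $3$-spaces}\label{sec:general}

\begin{proposition}\label{prop:general}
Let $V$ be a Fano--Mukai fourfold of genus $8$ over $k$. If $\alpha\ne0$ and $E$ has no isotropic $3$-space, then $V$ is good.
\end{proposition}

\begin{proof}
We may assume that $V(\mathbf A_k)\ne\varnothing$. Then $\widetilde V$ and $Q$ have points everywhere locally. By the Hasse--Minkowski theorem $Q$ is $k$-rational.

Take $z,z'$ as in Proposition~\ref{prop:pair}. The equation of $Q$ restricts to a nondegenerate binary form on $\langle z,z'\rangle$. The special orthogonal group $T$ of this binary form is a one-dimensional $k$-torus. It acts on $Q$, fixing the orthogonal complement pointwise. In suitable coordinates $(x:y:t)$, $t=(t_1,t_2,t_3)$, over $\kb$ we have
\[
Q=\{xy=q(t)\},\quad z=(1:0:0),\quad z'=(0:1:0),\quad
\tau\cdot(x:y:t)=(\tau x:\tau^{-1}y:t),
\]
where $q$ is nondegenerate. Consider the smooth morphism
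\[
f\colon Z=T\times\pi^{-1}(Q\setminus\Delta)\longrightarrow Q,\qquad (\tau,p)\longmapsto\tau^{-1}\cdot\pi(p).
\]
Its image is $B=T\cdot(Q\setminus\Delta)$. The fiber over $w\in B$ is a smooth conic bundle over the nonempty open set $\{\tau\in T\mid\tau w\notin\Delta\}$. So it is geometrically irreducible and geometrically rational.

\emph{The general fibers are good.} Let $w\in Q(k)\setminus\Delta$ be a point with $xy\neq0$. The orbit map identifies $T$ with an open subset of the smooth conic $C=Q\cap\langle z,z',w\rangle$, and $C\cong\PP^1_k$. Hence $f^{-1}(w)$ is good by Corollary~\ref{cor:four} and Theorem~\ref{thm:conic}.

\emph{The divisorial part of $Q\setminus B$ is empty or a hyperplane section.} Each of its geometric components is a $T$-invariant prime divisor contained in $\Delta$. Since $\Pic(Q_{\kb})=\ZZ\cdot\OOO_Q(1)$, such a divisor is cut out by a semi-invariant form, that is, by $x^ag(t)$ or $y^ag(t)$. Being prime, it is $\{x=0\}$, $\{y=0\}$, or $\{g(t)=0\}$. The first two are singular at $z'$ and $z$, respectively. The third passes through $z$ with multiplicity $\deg g$, because $t_1,t_2,t_3$ are local coordinates there. As $\Delta$ is smooth at $z$ and $z'$, there is at most one component, and it is given by a linear form $g$.

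Now choose $w_0\in B(k)$, and let $\psi\colon\PP^3\dashrightarrow Q$ be the inverse of the projection from $w_0$. This map is given by quadrics and is regular outside a conic. It contracts one plane to $w_0$ and is an open embedding off that plane. So the divisorial part of the complement of $\psi^{-1}(B)$ in $\PP^3$ has degree at most $2$. Lemma~\ref{lem:fibration}, applied to the pullback of $f$ by $\psi$, shows that $Z$ is good. Since $Z$ is birational to $\PP^1\times V$, the fourfold $V$ is good too.
\end{proof}

\section{Fourfolds with a torus action}\label{sec:torus}

Suppose that $E$ has two isotropic $3$-spaces $E_+$ and $E_-$. By Lemma~\ref{lem:isotropic} they are complementary, and the Galois group preserves the pair. Over $\kb$ the group $\Gm$, acting on $E_\pm$ with weight $\pm1$, fixes every form in $\Omega$ and so acts on $V$.

\begin{notation}
Identify $E_+\wedge E_-$ with $E_+\otimes E_-$. The projection
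\[
\rho\colon V\dashrightarrow\PP\bigl(\Omega^\perp\cap(E_+\otimes E_-)\bigr)=\PP^4_k
\]
from $\PP(\wedge^2E_+\oplus\wedge^2E_-)$ is defined over $k$. Let $Y\subset\PP^4_k$ be the zero scheme of the determinant and $Y_2\subset Y$ the open set of tensors of rank two. For the geometry of determinantal cubic threefolds and their lines, cf.\ \cite{HT}.
\end{notation}

\begin{lemma}\label{lem:det}
\begin{enumerate}
\item $Y\setminus Y_2$ is finite, and $Y_2$ is a smooth threefold.
\item $\rho^{-1}(Y_2)$ is open and fiberwise dense in a conic bundle over $Y_2$ which is defined over $k$ and has only smooth fibers.
\item $Y_2$ contains a line defined over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of $Y\setminus Y_2$ are the points of $V$ in the four-dimensional component $\PP(E_+)\times\PP(E_-)$ of the $\Gm$-fixed locus of $\Gr(2,E)$. At such a point the four equations of $V$ have independent differentials. These differentials are $\Gm$-invariant, so they remain independent on the tangent space of the fixed locus. Hence $Y\setminus Y_2$ is finite, and $Y_2\neq\varnothing$.

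Let $\zeta=e_1\wedge f_1+e_2\wedge f_2$ have rank two, with $e_i\in E_+$ and $f_i\in E_-$. For $m_\pm\in\wedge^2E_\pm$, the bivector $m_++\zeta+m_-$ is decomposable if and only if
\[
m_+\wedge\zeta=0,\qquad m_-\wedge\zeta=0,\qquad 2m_+\wedge m_-+\zeta\wedge\zeta=0 .
\]
This means that $m_+=x\,e_1\wedge e_2$ and $m_-=y\,f_1\wedge f_2$ with $xy=1$. So, over $\kb$, the open subset $\rho^{-1}(Y_2)$ of $V$ is a $\Gm$-torsor over $Y_2$. This gives (a). The closures of the fibers are the smooth conics
\[
\{x\,e_1\wedge e_2+u\,\zeta+y\,f_1\wedge f_2\mid xy=u^2\},
\]
which gives (b).

For (c) choose $s_0=[\omega_0]\in S^\circ(k)$. Its kernel is $K_+\oplus K_-$, with lines $K_\pm\subset E_\pm$. The space
\[
M=K_+\otimes E_-+E_+\otimes K_-
\]
is Galois invariant and of dimension $5$. It consists of tensors of rank at most two and is annihilated by $\omega_0$. So $\PP(M\cap\Omega^\perp)$ contains a $k$-line, and this line lies in $Y$. Suppose it contains a tensor $e\otimes f$ of rank one. Then $e\in K_+$ or $f\in K_-$; say $e\in K_+$. The space $e^\perp$ contains $E_+$ and $f$, so $\dim e^\perp\ge4$. This contradicts Lemma~\ref{lem:basic}(b).
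\end{proof}

\begin{proposition}\label{prop:torus}
If $E$ has two isotropic $3$-spaces, then $V$ is good.
\end{proposition}

\begin{proof}
Let $\ell\subset Y_2$ be a $k$-line. The hyperplanes $\Pi\subset\PP^4$ containing $\ell$ form a plane. A general one misses $Y\setminus Y_2$. By Bertini's theorem $Y\cap\Pi$ is smooth off $\ell$. It is also smooth along $\ell$, because the tangent hyperplanes of $Y$ at the points of $\ell$ form at most a curve.

Thus for general $\Pi$ over $k$ the section $Y\cap\Pi$ is a smooth cubic surface in $Y_2$ containing a $k$-line. This is a conic bundle over $\PP^1_k$ with five singular fibers, so it is good by Theorem~\ref{thm:conic}. The hyperplane section of $V$ determined by $\Pi$ is geometrically integral. By Lemma~\ref{lem:det}(b) it is birational to a conic bundle with smooth fibers over $Y\cap\Pi$. Hence it is good by Lemma~\ref{lem:smoothconic}. Apply Corollary~\ref{cor:pencil} to a general pencil of hyperplanes containing $\ell$.
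\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{mdefinition}\emph{Proof of Theorem~\ref{thm:main}.}
We may assume $V(\mathbf A_k)\neq\varnothing$. We show by induction on $n=\dim V$ that $V$ is good.

Let $n=4$. If $\alpha=0$, then $V$ is good by Lemma~\ref{lem:split}(b). Suppose $\alpha\ne0$. A unique isotropic $3$-space would be Galois invariant, contrary to Lemma~\ref{lem:split}(a). So by Lemma~\ref{lem:isotropic} there are none or two. These cases are Propositions~\ref{prop:general} and~\ref{prop:torus}.

Let $n>4$. The obstruction in $\Br(k)$ to descending $H$ vanishes at every place, so it vanishes. The smooth members of a general pencil in $|H|$ are Fano--Mukai varieties of genus $8$ and dimension $n-1$. Hence $V$ is good by Corollary~\ref{cor:pencil}.

It remains to compute the Brauer--Manin set. Over $\kb$ the general fiber of $\PP_V(\UUU)\to\PP^5$ is a linear space. So $V_{\kb}$ is stably rational, and $\Br(V_{\kb})=0$. Also $H^1(k,\Pic V_{\kb})=H^1(k,\ZZ)=0$. Therefore $\Br(V)$ consists of constant classes, and $V(\mathbf A_k)^{\Br}=V(\mathbf A_k)$. \qed
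\end{mdefinition}

\begin{mdefinition}\emph{Proof of Corollary~\ref{cor:rat}.}
The condition is clearly necessary. At a place where $\alpha$ is trivial, $V(k_v)\neq\varnothing$ by Lemma~\ref{lem:split}(b). So the condition implies $V(\mathbf A_k)\ne\varnothing$. Then $V(k)\ne\varnothing$ by Theorem~\ref{thm:main}, and $V$ is $k$-rational by the theorem of \cite{KP} quoted in the Introduction. \qed
\end{mdefinition}

\begin{mdefinition}\emph{Proof of Theorem~\ref{thm:herm}.}
Let $X\subset\PP^{m-1}(D)$ be the subscheme in question. It is geometrically connected by the Lefschetz theorem. Let $G$ be the variety of free direct summands $M\subset D^m$ of rank three. This is a form of $\Gr(6,2m)$. It is $k$-rational, since it contains $\operatorname{Hom}_D(D^3,D^{m-3})$ as an open subset. The incidence variety
\[
J=\{(x,M)\in X\times G\mid x\subset M\}
\]
is smooth and geometrically irreducible. By Kleiman's theorem and generic smoothness, $J\to G$ is smooth over a dense open subset $G'$, and its fibers $X_M$ there are Fano--Mukai varieties of genus $8$ and dimension $8-r\ge4$.

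Take $(x_v)\in X(\mathbf A_k)$ and a finite set of places $\Sigma$ containing those where $D$ ramifies. For $v\in\Sigma$ lift $x_v$ to $(x_v,M_v)\in J(k_v)$. After a small perturbation of these points we may assume $M_v\in G'(k_v)$. Choose $M\in G'(k)$ close to all the $M_v$. By the implicit function theorem, $X_M$ has points close to $x_v$ for $v\in\Sigma$.

For $v\notin\Sigma$ the variety $X_M$ is given by $r\le4$ skew forms on $k_v^6$. Every nonzero vector then lies in an isotropic $2$-space, so $X_M(k_v)\ne\varnothing$. By Theorem~\ref{thm:main}, $X_M$ has a $k$-point close to $x_v$ for all $v\in\Sigma$. \qed
\end{mdefinition}

\section{Final remarks and open questions}

\begin{remark}
The local conditions in Corollary~\ref{cor:rat} cannot be dropped. Take for $D$ the Hamilton quaternions over $\mathbb Q$, and take four general hermitian forms on $D^3$, one of them positive definite. The resulting fourfold has no real point. Its cubic surface $S$ nevertheless has a Zariski dense set of rational points by Corollary~\ref{cor:dense}.
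\end{remark}

\begin{question}
Do the Hasse principle and weak approximation hold for Fano threefolds of genus $8$, for instance for five hermitian forms on $D^3$? The method above does not reach this case. With a fifth form the conics of Proposition~\ref{prop:link} are cut down to pairs of points, and the map to $Q$ becomes generically finite.
\end{question}

\end{document}
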